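\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\Orbit}{\mathcal{O}}
\newcommand{\AsCo}{\mathcal{AC}}
\newcommand{\Mon}{\tilde{\mathcal{N}}}
\newcommand{\NG}{\mathbf{G}}
\newcommand{\NU}{\mathbf{U}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\Bbar}{\overline{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\timesst}{\mathbin{{}_s\!\times_t}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Assoc}{Assoc}
\DeclareMathOperator{\Sing}{Sing}
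\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Associativity and Monodromy without Shrinking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the associators and the associative completion of local Lie groupoids that are not assumed to be small. First, we show that the nerve of an inversional local Lie groupoid, taken as a simplicial set, fibers over the classifying space, with a fiber that depends only on the isotropy Lie algebra. The connecting homomorphism extends the monodromy map of the Lie algebroid. Next, in the source-connected case, we identify the associative completion with an explicit quotient of the Weinstein groupoid. This removes the shrinking hypothesis from the main theorem of Fernandes and Michiels, which we also extend to all homotopy groups. Last, we disprove their conjecture on the simplicial monodromy map.
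\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Lie algebroid $A\to M$ always has local integrations, but it need not have a global one. The obstructions, found by Crainic and Fernandes \cite{CF03}, are the monodromy groups $\Mon_x(A)$. These are the images of certain homomorphisms
\[ \partial:\pi_2(\Orbit_x,x)\to\G(\g_x), \]
where $\Orbit_x$ is the orbit through $x$ and $\G(\g_x)$ is the 1-connected Lie group integrating the isotropy Lie algebra. A local integration $G$ has obstructions of its own, which prevent it from being embedded in a groupoid and which come from the failure of associativity. In this paper we show that these are monodromy elements too, provided that the orbit is replaced by the classifying space of $G$.

Mal'cev \cite{Malcev} proved that a local group embeds in a group exactly when no word can be multiplied out to two different values. Smith \cite{Smith} gave a simplicial criterion (see \cite{EstLee} for a comparison), and Olver \cite{Olver} studied non-embeddable local Lie groups by developing them into global ones. Fernandes and Michiels \cite{FM} carried this theory over to groupoids. They consider the \emph{associative completion} $\AsCo(G)$, which has one generator for each arrow of $G$ and one relation for each product, and they call an arrow an \emph{associator} if some word can be multiplied out both to that arrow and to a unit. Their main result \cite[Theorem 6.19 and Corollary 7.3]{FM} states that if $G$ is \emph{shrunk}, then the isotropy $G_x$ embeds in $\G(\g_x)$ and
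\begin{equation}\label{eq:FM}
\Assoc_x(G)=G_x\cap\Mon_x(A),\qquad \AsCo(G)\simeq\G(A),
\end{equation}
where $\G(A)$ is the Weinstein groupoid of $A$-paths modulo $A$-homotopy.

Being shrunk is a smallness condition, formulated in terms of a metric, a connection and a choice of fillings for geodesic triangles. It can be achieved by passing to a neighborhood of the units. However, this changes both the associators and the completion, and for the original local groupoid \eqref{eq:FM} can fail badly \cite[Example 6.1]{FM}. To our knowledge, \eqref{eq:FM} has remained the best available result; see the survey \cite{FZ} and the recent paper \cite{TZ}, where $\AsCo(G)$ is used to construct holonomy groupoids.

The nerve of $G$ can be regarded either as a simplicial set $\NG$ or as a simplicial manifold. In the second case, after giving $M$ the topology of the disjoint union of its orbits, its realization is the \emph{classifying space} $BG$. Our main theorem compares the two. We assume only that $G$ is \emph{inversional}, i.e., that every arrow is a product of invertible ones. This is the hypothesis under which $\AsCo(G)$ is shown to be a groupoid in \cite{FM}.

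\begin{theorem}\label{thm:A}
Let $G$ be an inversional local Lie groupoid with Lie algebroid $A$. The homotopy fiber of $|\NG|\to BG$ over $x\in M$ is weakly equivalent to the simplicial set $\Sing(\G(\g_x))/\G(\g_x)$. In particular, there is an exact sequence
\[ 1\to\pi_2(\NG,x)\to\pi_2(BG,x)\xrightarrow{\ \partial_G\ }\G(\g_x)\to\AsCo_x(G)\to\pi_1(BG,x)\to1. \]
The composition of $\partial_G$ with $\pi_2(\Orbit_x,x)\to\pi_2(BG,x)$ is the monodromy map of $A$.
\end{theorem}

We call the image of $\partial_G$ the \emph{monodromy group} of $G$ at $x$ and denote it by $\Mon_x(G)$. When the source fibers are connected it can be computed. The Maurer--Cartan form develops each path in a source fiber into an element of $\G(A)$. Closed paths give the \emph{periods} of $G$, and each component of the domain of multiplication that contains no product with a unit contributes a \emph{defect}. Let $\Per(G)\subset\G(A)$ be the normal subgroupoid generated by the periods and the defects.

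\begin{theorem}\label{thm:B}
Let $G$ be a source-connected inversional local Lie groupoid. Then there is an isomorphism of topological groupoids
\[ \AsCo(G)\simeq\G(A)/\Per(G). \]
An arrow is an associator if and only if its development lies in $\Per(G)$, and $\Mon_x(G)$ is the preimage of $\Per(G)$ in $\G(\g_x)$. If $G_x$ is 1-connected and develops injectively into $\G(\g_x)$, then
\[ \Assoc_x(G)=G_x\cap\Mon_x(G). \]
\end{theorem}

For a shrunk groupoid $\Per(G)$ is trivial, and we recover \eqref{eq:FM}. Examples will show that Theorem~\ref{thm:A} fails without inversionality, and that without source-connectedness the associators need not exhaust the kernel of $G\to\AsCo(G)$.

Since $\AsCo(G)$ is the fundamental groupoid of $\NG$, the second formula in \eqref{eq:FM} is a statement in degree one. It extends to all degrees:

\begin{theorem}\label{thm:C}
There is a simplicial set $\bS(A)$, depending only on $A$, such that every local integration of $A$ has arbitrarily small shrinkings whose nerve is weakly equivalent to $\bS(A)$. For these shrinkings $BG$ is weakly equivalent to the disjoint union of the orbits.
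\end{theorem}

In \cite[Section 7]{FM} a different exact sequence is proposed for large local groupoids. In it, the place of $BG$ is taken by the nerve of the image of $(t,s):G\to M\times M$, and that of $\G(\g_x)$ by a group $K_1/\delta(K_2)$. It is conjectured there that a natural map $\AsCo(G_x)\to K_1/\delta(K_2)$ is injective when $G$ is strongly connected.

\begin{theorem}\label{thm:D}
There is a strongly connected, transitive, globalizable local Lie groupoid over $\R^2$ for which $\AsCo(G_x)\to K_1/\delta(K_2)$ fails to be injective at every point.
\end{theorem}

Theorems~\ref{thm:A} and~\ref{thm:C} have precedents in special cases. For a global Lie group $H$, the first is the familiar description of the homotopy fiber of $BH^\delta\to BH$ (see \cite{Milnor}), and Suslin \cite[\S4]{Suslin} showed that this fiber is modeled by the simplices of small diameter. For neighborhoods of the diagonal in $M\times M$, Theorem~\ref{thm:C} is a variant of Hausmann's theorem on Vietoris--Rips complexes \cite{Hausmann}, and Theorem~\ref{thm:A} is analogous to Gillespie's comparison of these complexes with their metric thickenings \cite{Gillespie}. The simplicial set $\bS(A)$ is a continuous version of the one formed by the algebroid morphisms $T\Delta^k\to A$, due to Sullivan \cite{Sullivan} and \v{S}evera \cite{Severa}. At the level of 2-truncations, the latter was compared with the nerve of a small local integration in work of Zhu (see \cite{Zhu} and \cite[Lemma 3.2]{TrZhu}).
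\medskip

This paper is organized as follows. Section~\ref{sec:prelim} collects the facts about local Lie groupoids that we need and defines $BG$. In Section~\ref{sec:fibration} we prove Theorem~\ref{thm:A}. In Section~\ref{sec:assoc} we prove Theorem~\ref{thm:B} and work out some examples. Section~\ref{sec:small} deals with small local groupoids and Theorem~\ref{thm:C}. Finally, Section~\ref{sec:conj} contains the counterexample of Theorem~\ref{thm:D}.
\medskip

{\bf Notations and Conventions.}
We follow the conventions of \cite{FM} and use the numbering of its arXiv version. In particular, $gh$ requires $s(g)=t(h)$, and $A=\Ker\dd s|_M$ has anchor $\rho=\dd t|_A$. We write $I=[0,1]$, $\Delta^k$ for the geometric simplex and $\Delta[k]$ for the simplicial one. An edge $e$ of a simplicial set is viewed as an arrow from $d_0e$ to $d_1e$, and $\Delta^1$ is identified with $I$ accordingly.

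\section{Local Lie groupoids and their nerves}\label{sec:prelim}

In this section, we recall the definitions from \cite{FM} and establish two lemmas about the local structure of $G$.

\subsection{Words and the nerve}
A \emph{local Lie groupoid} $G\tto M$ has source and target submersions $s,t:G\to M$, units $M\subset G$, a multiplication $m:\U\to G$ and an inversion $\V\to\V$, subject to the usual identities for sources, targets, units and inverses. The multiplication is a submersion, defined on an open neighborhood $\U\subset G\timesst G$ of the \emph{axes} $(G\timesst M)\cup(M\timesst G)$. The set $\V$ of \emph{invertible} arrows is an open neighborhood of $M$ with $\V\timesst\V\subset\U$. The manifold $G$ need not be Hausdorff, but $M$ and the fibers of $s$ and $t$ are. We keep the standing assumption of \cite{FM} that $G$ is \emph{3-associative}: $(gh)k=g(hk)$ whenever both sides are defined. A \emph{shrinking} of $G$ is an open neighborhood $G'$ of $M$, with all those products of its elements that lie in $G'$, and with inversion restricted to a small enough neighborhood of $M$.

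Let $W(G)$ be the space of words $(g_1,\dots,g_n)$ with $s(g_i)=t(g_{i+1})$. A \emph{contraction} replaces two adjacent letters by their product, if it is defined, and we write $v\to w$ if $w$ results from $v$ by a finite sequence of contractions. The quotient of $W(G)$ by the equivalence relation that contractions generate is $\AsCo(G)$, and $g\mapsto[g]$ is the \emph{completion map}. An arrow $g\in G_x=s^{-1}(x)\cap t^{-1}(x)$ is an \emph{associator} if $w\to(g)$ and $w\to(x)$ for some word $w$. If no word contracts to two different arrows, $G$ is \emph{globally associative}.

The \emph{nerve} $\NG$ has as its $m$-simplices the set $G^{(m)}$ of words of length $m$ all of whose bracketings are defined. By 3-associativity these bracketings then agree. Equivalently, an $m$-simplex is a family $(g_{ij})_{0\le i\le j\le m}$ with
\[ g_{ii}\in M,\qquad (g_{ij},g_{jl})\in\U,\qquad g_{ij}g_{jl}=g_{il}\qquad(i\le j\le l). \]
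The set $G^{(m)}$ is open among the words of length $m$. Hence, \emph{if a word is close enough to one obtained from a simplex of $\NG$ by inserting units, then all of its bracketings are defined and equal.} This principle justifies all the omitted brackets below.

If $G$ is inversional, then $\AsCo(G)$ is a groupoid \cite[Proposition 4.4]{FM}. It has the same presentation as the fundamental groupoid of $\NG$ on the vertex set $M$, so in this case
\[ \AsCo(G)=\Pi_1(\NG). \]

\subsection{Bi-regularity}
One calls $G$ \emph{bi-regular} if right translations are local diffeomorphisms between source fibers and left translations are local diffeomorphisms between target fibers.

\begin{lemma}\label{lem:regular}
An inversional local Lie groupoid is bi-regular.
\end{lemma}

\begin{proof}
We treat right translations; the other case is symmetric. Call $g$ regular if $R_g$ is a local diffeomorphism at the unit $t(g)$. Since $R_g\circ R_h=R_{hg}$ near $t(h)$, it is enough to show that all arrows are regular. An invertible arrow is regular, because $R_{g^{-1}}\circ R_g$ is the identity near $t(g)$. So it remains to see that a product $gh$ of regular arrows is regular.

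Let $(g',h')\in\U$ be close to $(g,h)$, with $s(h')=s(h)$. Then $h'=\beta h$ and $g'\beta=\alpha g$ for arrows $\alpha,\beta$ that are close to units and depend smoothly on $(g',h')$. Thus
\[ g'h'=(g'\beta)h=(\alpha g)h=R_{gh}(\alpha). \]
As $m$ is a submersion, so is the map $(g',h')\mapsto g'h'\in s^{-1}(s(h))$. Therefore the differential of $R_{gh}$ at $t(g)$ is surjective, hence invertible.
\end{proof}

A bi-regular $G$ has a Maurer--Cartan form $\omega:\Ker\dd s\to A$, $\omega_g=(\dd_{t(g)}R_g)^{-1}$, which is a right-invariant Lie algebroid morphism \cite[Section 2.6]{FM}. If $\gamma$ is a path in a source fiber, then $\omega(\dot\gamma)$ is an $A$-path. Its class
\[ \dev(\gamma)\in\G(A) \]
is the \emph{development} of $\gamma$. It depends only on the homotopy class of $\gamma$ in the fiber, it is multiplicative under concatenation, and it does not change when $\gamma$ is right-translated. In the same way, a path in $G_x$ has a development in $\G(\g_x)$.

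\subsection{The classifying space}
Let $G$ be bi-regular. We write $M_\ell$ for the disjoint union of the orbits of $A$, each with its own manifold structure, and $G_\ell$ for the disjoint union of the manifolds $s^{-1}(\Orbit)$. As sets, these are just $M$ and $G$. If $A$ is transitive, nothing has changed.

\begin{lemma}\label{lem:leafwise}
Let $G$ be bi-regular.
\begin{enumerate}[(i)]
\item $G_\ell$ is Hausdorff and $(t,s):G_\ell\to M_\ell\times M_\ell$ is a submersion. So $G_\ell\tto M_\ell$ is a local Lie groupoid, with the same source and target fibers as $G$.
\item The map $(t,s)$ has a smooth section $\lambda$ near the diagonal with $\lambda(x,x)=x$.
\item For $(k,g)$ near the diagonal in $G_\ell\mathbin{{}_s\!\times_s}G_\ell$, there is a unique arrow $k/g$ close to $t(g)$ with $(k/g)g=k$, and it depends smoothly on $(k,g)$. The same holds for division on the left.
\end{enumerate}
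\end{lemma}

\begin{proof}
(i) Fix $g$. Let $\alpha$ vary near the unit $t(g)$ in its source fiber, and $\beta$ near the unit $s(g)$ in its target fiber. The maps $\alpha\mapsto t(\alpha)$ and $\beta\mapsto s(\beta)$ are submersions into orbits. By bi-regularity, $(\alpha,\beta)\mapsto\alpha(g\beta)$ is a submersion onto a neighborhood of $g$ in $G_\ell$, and its composition with $(t,s)$ is $(t(\alpha),s(\beta))$. Hence $(t,s)$ is a smooth submersion.

Arrows with different sources are separated by $s$. If $\kappa$ is a local section of $t:s^{-1}(x)\to\Orbit_x$ with $\kappa(x)=x$, then $g\mapsto g\,\kappa(s(g))$ retracts a neighborhood of $s^{-1}(x)$ onto the Hausdorff space $s^{-1}(x)$. This separates the arrows with source $x$.

For the remaining items, recall that a map which is a local diffeomorphism along a closed submanifold, and which embeds it as a closed submanifold, is a diffeomorphism between neighborhoods of the two. For (iii), apply this to $(\alpha,g)\mapsto(\alpha g,g)$. For (ii), choose over an orbit $\Orbit$ a complement $E$ of $\Ker\rho$ and a tubular neighborhood $\psi:A|_\Orbit\to G_\ell$ of the units. Then $(t,s)\circ\psi|_E$ can be inverted near the diagonal, and we compose the inverse with $\psi$.
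\end{proof}

\begin{definition}
Let $Y_{m,k}$ be the set of continuous maps $\Delta^k\to G_\ell^{(m)}$, and let $\bB$ be the diagonal of this bisimplicial set. The \emph{classifying space} of $G$ is $BG=|\bB|$.
\end{definition}

This space is naturally weakly equivalent to the fat realization of the simplicial manifold $G_\ell^{(\bullet)}$ (see \cite{ERW}). The row $Y_{\bullet,0}$ and the column $Y_{0,\bullet}$ give maps $\NG\to\bB$ and $\Sing(M_\ell)\to\bB$.

\section{The nerve and the classifying space}\label{sec:fibration}

In this section, we prove Theorem~\ref{thm:A}. Throughout, $G$ is bi-regular.

For a 1-connected Lie group $H$ we put $\Bbar H=\Sing(H)/H$, where $H$ acts as a discrete group by right translations. This is a Kan complex with one vertex and with universal cover $\Sing(H)$. Hence
\begin{equation}\label{eq:Bbar}
\pi_1(\Bbar H)=H,\qquad \pi_k(\Bbar H)=\pi_k(H)\quad(k\ge2),
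\end{equation}
where an edge $f:I\to H$ represents $f(1)f(0)^{-1}$.

\begin{theorem}\label{thm:fibration}
There is a commutative diagram of simplicial sets
\[
\xymatrix{
\bS(A)\ar[r]\ar[d] & \bX\ar[d]^{\pi} & \NG\ar[l]_{\simeq}\ar[dl]\\
\Sing(M_\ell)\ar[r] & \bB
}
\]
in which $\NG\to\bX$ is a weak equivalence, the square is a pullback, and $\pi$ is a Kan fibration with fiber $\Bbar\G(\g_x)$ over $x$. The simplicial set $\bS(A)$ depends only on $A$.
\end{theorem}

The proof occupies the next two subsections. It uses a bisimplicial set in the way that proofs of the van Est theorem use a double complex.

\subsection{Cocycles}
Let $N$ be a compact convex subset of a Euclidean space.

\begin{definition}
A \emph{cocycle} over a continuous map $f:N\to M_\ell$ is a germ, along the diagonal of $N\times N$, of continuous maps $a$ to $G_\ell$ such that $a(p,q)$ is an arrow from $f(q)$ to $f(p)$, and
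\[ a(p,p)=f(p),\qquad a(p,q)\,a(q,r)=a(p,r) \]
for all sufficiently close $p,q,r$. The set of cocycles over $f$ is denoted $Z(f)$.
\end{definition}

Cocycles can be pulled back along continuous maps, so the cocycles on the simplices $\Delta^k$ form a simplicial set over $\Sing(M_\ell)$. It involves only the germ of $G$ along $M$, which is determined by $A$ \cite{CMS}. This is our $\bS(A)$.

\begin{lemma}\label{lem:fiber}
The cocycles over the constant simplices at $x$ form a simplicial set isomorphic to $\Bbar\G(\g_x)$.
\end{lemma}

\begin{proof}
Near the unit, $G_x$ is isomorphic to $H=\G(\g_x)$, so such a cocycle $a$ may be viewed as taking values in $H$. The equation $a(p,q)=f(p)f(q)^{-1}$ has the local solutions $f=a(\cdot,q_0)$, and any two local solutions differ by a locally constant right translation. Since $\Delta^k$ is simply connected, there is a global solution $f:\Delta^k\to H$, unique up to right translation. Conversely, every continuous $f$ defines a cocycle.
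\end{proof}

\begin{lemma}\label{lem:gauge}
Let $g:N\to G_\ell$ be continuous. For each $b\in Z(s\circ g)$ there is a unique $a\in Z(t\circ g)$, written $a=g\cdot b$, such that near the diagonal
\begin{equation}\label{eq:gauge}
a(p,q)\,g(q)=g(p)\,b(p,q).
\end{equation}
The map $b\mapsto g\cdot b$ is a bijection and commutes with pullbacks. It is the identity if $g$ takes values in $M$, and $(gh)\cdot b=g\cdot(h\cdot b)$ whenever $gh$ is defined on all of $N$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:leafwise}(iii), the only candidate is $a(p,q)=(g(p)b(p,q))/g(q)$. It satisfies
\[ a(p,q)a(q,r)g(r)=a(p,q)g(q)b(q,r)=g(p)b(p,q)b(q,r)=a(p,r)g(r), \]
so it is a cocycle, by uniqueness of division. Dividing on the left solves \eqref{eq:gauge} for $b$ in the same way, which gives the inverse map. If $b=h\cdot c$ and $a=g\cdot b$, then
\[ a(p,q)g(q)h(q)=g(p)b(p,q)h(q)=g(p)h(p)c(p,q), \]
so $a=(gh)\cdot c$. The remaining claims follow from uniqueness.
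\end{proof}

\subsection{Proof of the fibration theorem}
Let $X_{m,k}$ be the set of pairs $(g,a)$, where $g=(g_{ij})\in Y_{m,k}$ and $a=(a_0,\dots,a_m)$ consists of cocycles $a_i\in Z(g_{ii})$ with
\[ a_i=g_{ij}\cdot a_j\qquad(i\le j). \]
This is a bisimplicial set, by reindexing in $m$ and by pullback in $k$. We have $X_{\bullet,0}=\NG$ and $X_{0,\bullet}=\bS(A)$. Let $\bX$ be its diagonal and let $\pi:\bX\to\bB$ forget the cocycles. This gives the diagram in Theorem~\ref{thm:fibration}. The square is a pullback, because the $a_i$ are all equal when the $g_{ij}$ are units.

Fix a vertex $e$ of $\Delta^k$ and write $r_\tau(p)=(1-\tau)p+\tau e$ for $\tau\in I$.

\begin{proposition}\label{prop:equivalence}
The map $\NG\to\bX$ is a weak equivalence.
\end{proposition}

\begin{proof}
A levelwise weak equivalence of bisimplicial sets induces a weak equivalence of diagonals \cite[Chapter IV]{GJ}. So it suffices to show that the inclusion $\NG\subset X_{\bullet,k}$ of the constant families is a weak equivalence for each $k$.

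The pullbacks $r_\tau^*$ are simplicial self-maps of $X_{\bullet,k}$. The map $r_0^*$ is the identity, and $r_1^*$ is a retraction onto $\NG$. Let $K\subset X_{\bullet,k}$ be a finite simplicial subset. We will find $\delta>0$ such that, for $|\tau-\tau'|<\delta$, the restrictions of $r_\tau^*$ and $r_{\tau'}^*$ to $K$ are homotopic, by a homotopy that is stationary on the vertices lying in $\NG$. It then follows that $r_1^*$ induces the identity on $\pi_0$ and on all homotopy groups based in $\NG$, which proves the claim.

The vertices of $K$ are finitely many germs. We choose a representative of each, taking the constant one for a vertex of $\NG$. An $m$-simplex of $K\times\Delta[1]$ consists of $(g,a)\in K_m$ and a nondecreasing map $\eta:[m]\to[1]$. For $p\in\Delta^k$, put $p_i=r_\tau(p)$ if $\eta(i)=0$ and $p_i=r_{\tau'}(p)$ if $\eta(i)=1$. Define
\[ a_i'(p,q)=a_i(p_i,q_i),\qquad g_{ij}'(p)=g_{ij}(p_i)\,a_j(p_i,p_j). \]
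Then $g'_{ii}$ takes values in $M$, and $a_i'\in Z(g_{ii}')$. Using \eqref{eq:gauge} and the cocycle identity, we find for $i\le j\le l$ and $q$ close to $p$:
\begin{align*}
g_{ij}'(p)\,g_{jl}'(p)&=g_{ij}(p_i)\,g_{jl}(p_i)\,a_l(p_i,p_j)\,a_l(p_j,p_l)=g_{il}'(p),\\
a_i'(p,q)\,g_{ij}'(q)&=g_{ij}(p_i)\,a_j(p_i,q_j)=g_{ij}'(p)\,a_j'(p,q).
\end{align*}
Each of these computations involves at most three indices. Since $K$ has finitely many simplices of dimension at most $2$ and $\Delta^k$ is compact, there is a single $\delta$ such that all of them are valid, with all products defined, when $|\tau-\tau'|<\delta$. Thus $(g',a')\in X_{m,k}$. The formulas commute with reindexing, so they define a simplicial map $K\times\Delta[1]\to X_{\bullet,k}$. It restricts to $r_\tau^*$ and $r_{\tau'}^*$ at the two ends and is stationary on the vertices in $\NG$.
\end{proof}

\begin{proposition}\label{prop:bundle}
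The pullback of $\pi$ along any simplex $\Delta[n]\to\bB$ is isomorphic, over $\Delta[n]$, to $\Delta[n]\times\Bbar\G(\g_y)$ for some $y\in M$.
\end{proposition}

\begin{proof}
We use the same letter for a nondecreasing map $\theta:[k]\to[n]$ and for the induced map $\Delta^k\to\Delta^n$. For $f:\Delta^n\to M_\ell$, let $P_f\to\Delta[n]$ be the simplicial set whose $k$-simplices are the pairs $(\theta,b)$ with $b\in Z(f\circ\theta)$.

Let the given simplex be $(g_{ij})\in Y_{n,n}$. A $k$-simplex of the pullback of $\pi$ consists of a map $\theta$ and of cocycles $a_0,\dots,a_k$ with $a_i=(g_{\theta(i)\theta(j)}\circ\theta)\cdot a_j$ for $i\le j$. By Lemma~\ref{lem:gauge}, there is a unique $b\in Z(g_{nn}\circ\theta)$ such that
\[ a_i=(g_{\theta(i)n}\circ\theta)\cdot b\qquad(0\le i\le k), \]
and every $b$ arises in this way. This correspondence is natural in $\theta$, so the pullback is $P_f$ with $f=g_{nn}$.

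By the same lemma, any continuous $h:\Delta^n\to G_\ell$ induces an isomorphism $P_{s\circ h}\simeq P_{t\circ h}$ over $\Delta[n]$. If $\tau$ and $\tau'$ are close, we may take $h=\lambda(f\circ r_{\tau'},f\circ r_\tau)$. After finitely many such steps we obtain $P_f\simeq P_{f\circ r_1}$. The map $f\circ r_1$ is constant, say at $y$, so $P_{f\circ r_1}=\Delta[n]\times\Bbar\G(\g_y)$ by Lemma~\ref{lem:fiber}.
\end{proof}

Every horn lifting problem for $\pi$ factors through one of these pullbacks, and $\Bbar\G(\g_y)$ is a Kan complex. Hence $\pi$ is a Kan fibration. Its fiber over $x$ is given by Lemma~\ref{lem:fiber}, and the proof of Theorem~\ref{thm:fibration} is complete. \qed

\subsection{Monodromy groups}
By \eqref{eq:Bbar}, the homotopy sequence of $\pi$ reads
\begin{multline}\label{eq:les}
\cdots\to\pi_k(\G(\g_x))\to\pi_k(\NG,x)\to\pi_k(BG,x)\to\cdots\\
\cdots\to\pi_2(BG,x)\xrightarrow{\ \partial_G\ }\G(\g_x)\to\pi_1(\NG,x)\to\pi_1(BG,x)\to1.
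\end{multline}

\begin{definition}
The \emph{monodromy group} $\Mon_x(G)\subset\G(\g_x)$ is the image of $\partial_G$.
\end{definition}

As for any fibration, this image is a central subgroup. We now relate \eqref{eq:les} to $A$-paths.

\begin{proposition}\label{prop:Phi}
There is a morphism of groupoids $\Phi:\G(A)\to\Pi_1(\NG)$ such that
\begin{equation}\label{eq:Phi}
\Phi(\dev\gamma)\,[\gamma(0)]=[\gamma(1)]
\end{equation}
for every path $\gamma$ in a source fiber. Moreover:
\begin{enumerate}[(i)]
\item the map $\G(\g_x)\to\pi_1(\NG,x)$ in \eqref{eq:les} is the composition of $\G(\g_x)\to\G(A)$ with $\Phi$;
\item the composition of $\pi_2(\Orbit_x,x)\to\pi_2(BG,x)$ with $\partial_G$ is the monodromy map $\partial$ of $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the local form of Lie's second theorem \cite[Section 2]{CMS}: a Lie algebroid morphism $\alpha:TN\to A$ integrates to a unique smooth cocycle $\hat\alpha$ on $N$ such that $\hat\alpha(\cdot,q)^*\omega=\alpha$ near each $q$. We need this for $N=I$, where it is an ordinary differential equation, and for $N=I^2$, where after a reparameterization we may assume that $\alpha$ extends to $\R^2$. The construction commutes with smooth pullbacks, and the zero morphism gives a constant cocycle.

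An $A$-path $\alpha$ thus gives an edge $\hat\alpha$ of $\bS(A)$. Pulling back $\hat\alpha$ defines a map $\Sing(I)\to\bS(A)$, so the class of this edge in $\Pi_1(\bS(A))$ is invariant under reparameterization and multiplicative under concatenation. An $A$-homotopy defines a map $\Sing(I^2)\to\bS(A)$ that is constant on two opposite sides, so homotopic $A$-paths give the same class. We let $\Phi$ be the resulting composition
\[ \G(A)\to\Pi_1(\bS(A))\to\Pi_1(\bX)\simeq\Pi_1(\NG). \]

Let $\gamma$ be a path in $s^{-1}(x)$ and let $\alpha=\omega(\dot\gamma)$. By right-invariance of $\omega$, we have $\hat\alpha(p,q)=\gamma(p)/\gamma(q)$. In other words, $\hat\alpha=\gamma\cdot b$, where $b$ is the constant cocycle at $x$. This is an element of $X_{1,1}$, and it yields a map $\Delta[1]\times\Delta[1]\to\bX$ whose four sides are $\hat\alpha$, $\gamma(0)$, $\gamma(1)$ and the degenerate edge $b$. This proves \eqref{eq:Phi}.

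If $\alpha$ is a $\g_x$-path, then $\hat\alpha(p,q)=f(p)f(q)^{-1}$, where $f:I\to\G(\g_x)$ solves $\dot ff^{-1}=\alpha$. Its class in $\pi_1(\Bbar\G(\g_x))$ is $f(1)f(0)^{-1}$, which is the element of $\G(\g_x)$ that $\alpha$ represents. This proves (i).

For (ii), recall the definition of $\partial$ from \cite{CF03}. One represents a class by $\sigma:(I^2,\partial I^2)\to(\Orbit_x,x)$ and lifts $\sigma$ to a morphism $\alpha:TI^2\to A$ whose pullback to three of the sides is zero. The fourth side is a $\g_x$-path representing $\partial[\sigma]$. Now $\hat\alpha$ gives a lift $\Delta[1]\times\Delta[1]\to\bX$ of $\sigma$ which is constant on the same three sides. With the same choice of orientation, its fourth side represents $\partial_G[\sigma]$, by the definition of the connecting homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:regular}, $G$ is bi-regular, so Theorem~\ref{thm:fibration} and Proposition~\ref{prop:Phi} apply. The exact sequence is the end of \eqref{eq:les}, since $\pi_1(\NG,x)=\AsCo_x(G)$ and $\pi_2$ of a Lie group vanishes.
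\end{proof}

\begin{example}[The hypothesis is needed]
Let $G=\R\cup\{\infty\}$ be the local Lie group of \cite[Section 2.1]{FM}, in which $g+\infty=\infty+g=\infty$ for $g\in\R$ and $\infty+\infty$ is undefined. Then $\pi_1(\NG)=\Z$, generated by $\infty$, while $BG$ is simply connected because $G$ is connected. Since $\Z$ is not a quotient of $\R$, the homotopy fiber of $|\NG|\to BG$ is not $\Bbar\R$.
\end{example}

\section{Associators and periods}\label{sec:assoc}

In this section, we prove Theorem~\ref{thm:B}. Except in the last example, $G$ is source-connected and bi-regular.

\subsection{The kernel of the completion map}
The next result is proved in \cite[Proposition 4.6]{FM} under a connectedness assumption on $\U$. We remove that assumption with a one-sided version of Mal'cev's device of inserting inverse words (compare \cite{Malcev,DG,HLS}, where all elements are invertible).

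\begin{proposition}\label{prop:kernel}
The local groupoid $G$ is inversional, and two words are equivalent if and only if some word contracts to both. In particular, $\Assoc(G)$ is the kernel of the completion map, and this map is injective if and only if $G$ is globally associative.
\end{proposition}

\begin{proof}
Let $g\in G$ and $x=s(g)$. By subdividing a path in $s^{-1}(x)$, we find arrows $x=g_0,g_1,\dots,g_n=g$ such that $a_i=g_i/g_{i-1}$ is invertible and $(a_i^{-1},a_i,g_{i-1})\in G^{(3)}$. Then $g_i=a_ig_{i-1}$ and $g_{i-1}=a_i^{-1}g_i$. So $g$ is a product of invertible arrows, and the words $u=(a_n,\dots,a_1)$ and $\bar u=(a_1^{-1},\dots,a_n^{-1})$ satisfy
\[ u\,\bar u\to(t(g)),\qquad \bar u\,(g)\to(x), \]
where juxtaposition means concatenation.

Suppose that $v\to(g)$ and $v'\to(g)$. Then both $\bar uv$ and $\bar uv'$ contract to $(x)$. Hence the word $u\,\bar uv\,\bar uv'$ contracts to $u\bar uv$, and from there to $v$. It also contracts to $u\bar uv'$, and from there to $v'$. Applying this to one letter at a time, we see that any two words that contract to the same word are both obtained from a third one by contractions. It follows that the relation ``some word contracts to both'' is transitive, so it is the equivalence relation generated by contractions.
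\end{proof}

\subsection{Periods and defects}
By a \emph{development of an arrow} $g$ we mean an element $\bar g=\dev(\gamma)\in\G(A)$, where $\gamma$ is a path from $s(g)$ to $g$ in the source fiber.

\begin{definition}
A \emph{period} of $G$ is a development of a unit. A \emph{defect} of a pair $(g,h)\in\U$ is an element of the form $\bar g\,\bar h\,(\overline{gh})^{-1}$. We denote by $\Per(G)$ the smallest family of subgroups of the isotropy groups of $\G(A)$ that contains all periods and defects and is invariant under conjugation by $\G(A)$.
\end{definition}

Two developments of the same arrow differ by a period. Therefore we have a well-defined multiplicative map
\[ D:G\to\G(A)/\Per(G). \]
Very few defects are actually needed to generate $\Per(G)$. Write $\U_\ell=G_\ell^{(2)}$.

\begin{proposition}\label{prop:defects}
The family $\Per(G)$ is generated by the periods together with one defect from each connected component of $\U_\ell$ that does not meet the axes.
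\end{proposition}

\begin{proof}
Let $D_0$ be the development map to the quotient of $\G(A)$ by the normal subgroupoid generated by the periods, and put
\[ c(g,h)=D_0(g)D_0(h)D_0(gh)^{-1}. \]
Suppose that there is a path $\gamma$ from $s(g)$ to $g$ in the source fiber such that $\gamma(\tau)h$ is defined for all $\tau$. Then $\gamma h$ joins $h$ to $gh$ and has the same development as $\gamma$, so $c(g,h)$ is trivial. This applies to all $(g,h)$ in a neighborhood of $M\timesst G$. For a fixed $g$, it also applies to all $h$ close enough to $s(g)$. In particular, $c$ is trivial on the axes.

It remains to show that the conjugacy class of $c$ is locally constant on $\U_\ell$. Fix $(g,h)$, and for $(g',h')$ close to it set
\[ \kappa=\lambda(s(h),s(h')),\qquad \beta=h'/(h\kappa),\qquad \alpha=g'/(g\beta^{-1}). \]
These arrows tend to units as $(g',h')$ tends to $(g,h)$, and
\[ g'=\alpha(g\beta^{-1}),\qquad h'=\beta(h\kappa),\qquad g'h'=\alpha((gh)\kappa). \]
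By the first paragraph, $D_0$ is multiplicative on each of the products on the right-hand sides, and also on $\beta^{-1}\beta$. Hence $c(g',h')=D_0(\alpha)\,c(g,h)\,D_0(\alpha)^{-1}$.
\end{proof}

In \cite{FM} one assumes either that $G$ is \emph{strongly connected}, which includes the connectedness of the sets $\{(g,h)\in\U: s(g)=x\}$, or that $G$ has \emph{products connected to the axes}, meaning that each pair in $\U$ can be joined to the axes within $\U$ by moving one of its entries. In both cases every component of $\U_\ell$ meets the axes, so the periods alone generate $\Per(G)$.

\begin{theorem}\label{thm:periods}
Let $G$ be a source-connected bi-regular local Lie groupoid.
\begin{enumerate}[(i)]
\item The morphism $\Phi$ induces an isomorphism of topological groupoids
\[ \G(A)/\Per(G)\simeq\AsCo(G), \]
under which $D$ becomes the completion map.
\item An arrow is an associator if and only if one, and hence each, of its developments lies in $\Per(G)$.
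\item $\Mon_x(G)$ is the preimage of $\Per(G)$ under $\G(\g_x)\to\G(A)$. The endpoint of a path in $G_x$ starting at $x$ is an associator if and only if the development of the path in $\G(\g_x)$ lies in $\Mon_x(G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:Phi}, we have $\Phi(\bar g)=[g]$ for every development of $g$. So $\Phi$ kills the periods and the defects, and induces $\bar\Phi:\G(A)/\Per(G)\to\AsCo(G)$ with $\bar\Phi(D(g))=[g]$. Being multiplicative, $D$ induces a morphism $\bar D$ in the opposite direction with $\bar D[g]=D(g)$. The classes $[g]$ generate $\AsCo(G)$. The elements $D(g)$ generate $\G(A)/\Per(G)$, because every $A$-path can be subdivided into pieces of the form $\omega(\dot\gamma_i)$, where each $\gamma_i$ starts at a unit. Hence $\bar\Phi$ and $\bar D$ are inverse to each other.

The two groupoids carry the quotient topologies from the space $P(A)$ of $A$-paths and from $W(G)$. A subdivision as above for one $A$-path also works for all nearby ones, and the endpoints of the $\gamma_i$ depend continuously on the $A$-path. So $\Phi$ lifts locally to continuous maps $P(A)\to W(G)$, and $\bar\Phi$ is continuous. Conversely, a path from $s(g)$ to $g$ in a source fiber is an integral curve of a time-dependent right-invariant vector field. We flow backwards along it from an arrow $g'$ close to $g$, and join the resulting point to $s(g')$ by a short segment in its source fiber. This gives paths from $s(g')$ to $g'$ that depend smoothly on $g'$. Concatenating the corresponding $A$-paths, we see that $\bar D$ lifts locally to continuous maps $W(G)\to P(A)$. This proves (i).

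Item (ii) follows from (i) and Proposition~\ref{prop:kernel}. By \eqref{eq:les} and Proposition~\ref{prop:Phi}(i), the group $\Mon_x(G)$ is the kernel of $\G(\g_x)\to\G(A)\to\AsCo(G)$, so (iii) follows from (i) and (ii).
\end{proof}

Together with Lemma~\ref{lem:regular}, this proves Theorem~\ref{thm:B}. We also obtain a test for globalizability which does not refer to words, and the exact range of validity of the isomorphism in \eqref{eq:FM}.

\begin{corollary}\label{cor:test}
Let $G$ be source-connected and bi-regular.
\begin{enumerate}[(i)]
\item $G$ is globally associative if and only if $D:G\to\G(A)/\Per(G)$ is injective.
\item $\Phi:\G(A)\to\AsCo(G)$ is an isomorphism if and only if all periods and defects are trivial. This is the case if the source fibers are simply connected and every component of $\U_\ell$ meets the axes.
\end{enumerate}
\end{corollary}

For strongly connected $G$, the condition in (i) is equivalent to $G$ being globalizable, by the version of Mal'cev's theorem in \cite[Theorem 4.1]{FM}.

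\subsection{Examples}

\begin{example}[Periods]
The local Lie group of \cite[Example 6.1]{FM}, taken with products connected to the axes, is a thickened ladder in $\R^2$ with Lie algebra $\R^2$. Its rungs lie at the integer heights $n$. The development of the $n$-th rung is $(1-\frac1{100n},0)$ for $n>0$ and $(1,0)$ for $n\le0$. The periods therefore generate $\Q\times\{0\}$, and $\AsCo(G)\simeq(\R/\Q)\times\R$. The associators are exactly the points $(q,0)\in G$ with $q\in\Q$.
\end{example}

\begin{example}[Defects]
Let $G=\Sp^1\setminus\{-1\}\simeq(-\pi,\pi)$ be the shrinking of the circle group. There are no nontrivial periods. However, $\U$ has two components that miss the axes, given by $\theta+\theta'>\pi$ and $\theta+\theta'<-\pi$, and their defects are $\pm2\pi$. Thus $\AsCo(G)\simeq\R/2\pi\Z$.
\end{example}

\begin{example}[Source-connectedness is needed]
Consider the discrete local group $G=\V\cup\{z\}$, where $\V=\{1,a^{\pm1},b^{\pm1}\}$. Let $\U$ be the union of $\V\times\V$ and the axes, and put $uv=z$ for all $u,v\in\V\setminus\{1\}$ with $v\ne u^{-1}$. If $u,v,w\ne1$ and both $(uv)w$ and $u(vw)$ are defined, then $u=v^{-1}=w$. So $G$ is 3-associative, and it is clearly inversional. From $aa=ab=ab^{-1}=z$ we get $[a]=[b]$ and $[z]=1$. But $z$ is not an associator. Indeed, contractions never remove the letter $z$, so a word that contracts to $1$ has its letters in $\V$ and is trivial in the free group on $a,b$. A word with letters in $\V$ that contracts to $z$ has reduced length two.
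\end{example}

\section{The nerve of a small local Lie groupoid}\label{sec:small}

In this section, we prove Theorem~\ref{thm:C}. We first give a criterion, valid degree by degree, in terms of the source fibers of the nerve:
\[ G^{(m)}_x=\{(g_1,\dots,g_m)\in G^{(m)}: s(g_m)=x\}. \]

\begin{theorem}\label{thm:connectivity}
Let $G$ be bi-regular and let $n\ge1$. Suppose that $G^{(m)}_x$ is $(n-m)$-connected for all $x\in M$ and $1\le m\le n$. Then the maps $M_\ell\to BG$ and $\bS(A)\to\bX\simeq\NG$ are $n$-connected.
\end{theorem}

\begin{proof}
We use two results from \cite[Propositions 2.6 and 2.7]{GRW}. First, a Serre microfibration with $k$-connected fibers is $(k+1)$-connected, and submersions of manifolds are Serre microfibrations. Second, a map of simplicial spaces that is $(n-m)$-connected in each degree $m$ induces an $n$-connected map of fat realizations.

By the first result, the submersion $s:G^{(m)}_\ell\to M_\ell$ is $(n-m+1)$-connected for $1\le m\le n$. Its section by units is then $(n-m)$-connected. By the second result, $M_\ell\to BG$ is $n$-connected. The same then holds for $\bS(A)\to\bX$, which is its pullback along the Kan fibration $\pi$.
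\end{proof}

\begin{proposition}\label{prop:small}
Every neighborhood of $M$ in a local Lie groupoid contains a bi-regular shrinking $G'$ such that $G'^{(m)}_x$ is contractible for all $m$ and $x$.
\end{proposition}

\begin{proof}
We contract along geodesics, as in \cite{Hausmann}, but with a radius that varies over $M$. After a first shrinking, we may assume that $G$ is bi-regular and lies in the given neighborhood. Choose a Riemannian metric on $M$, with distance $d_M$, and a fiber metric on $A$ with $|\rho(v)|\le|v|$. Through $\omega$, the source fibers become Riemannian manifolds, with distance $d$. Right translations are local isometries, and $t$ is 1-Lipschitz on each fiber. Write $|g|=d(g,s(g))$ and $B_x(r)=\{g\in s^{-1}(x):|g|<r\}$.

\emph{Step 1: the choice of $G'$.} Call $r>0$ \emph{good} at $x$ if the following hold:
\begin{enumerate}[(a)]
\item for $h\in B_x(r)$, the Riemannian exponential maps at $h$ and at $t(h)$ are diffeomorphisms on the balls of radius $r$;
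\item for $h\in B_x(r)$ and $g\in B_{t(h)}(r)$, the product $gh$ is defined;
\item for $\tau\in I$, the map $c_\tau:\exp_x(v)\mapsto\exp_x(\tau v)$ multiplies the lengths of vectors tangent to $B_x(r)$ by at most $\sqrt\tau$.
\end{enumerate}
Each point has a neighborhood on which all sufficiently small $r$ are good. For (c), note that if $\mu_v$ denotes the metric in normal coordinates, then $\tau\mapsto\tau\mu_{\tau v}(w,w)$ is nondecreasing for small $v$. By (a) and (b), the map $g\mapsto gh$ is a diffeomorphism from $B_{t(h)}(r)$ onto the ball of radius $r$ around $h$, and
\begin{equation}\label{eq:isometry}
d(gh,h)=|g|.
\end{equation}
Choose good radii $r(x)$ that are locally bounded away from zero, and put
\[ \eps(x)=\tfrac14\inf_{y\in M}\big(r(y)+d_M(x,y)\big),\qquad G'=\{g\in G:|g|<\eps(s(g))\}. \]
The function $\eps$ is positive, $\frac14$-Lipschitz and at most $r/4$. The set $G'$ is open, and
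\begin{equation}\label{eq:eps}
\tfrac34\eps(s(h))\le\eps(t(h))\le\tfrac54\eps(s(h))\qquad(h\in G').
\end{equation}

\emph{Step 2: the fibers of the nerve.} We claim that the formula $h_i=g_{im}$ identifies $G'^{(m)}_x$ with
\[ C=\{(h_0,\dots,h_m)\in s^{-1}(x)^{m+1}: h_m=x,\ d(h_i,h_j)<\eps(t(h_j))\text{ for }i<j\}. \]
A simplex gives a point of $C$, by $h_i=g_{ij}h_j$ together with \eqref{eq:isometry} and \eqref{eq:eps}. Conversely, given a point of $C$, let $g_{ij}\in B_{t(h_j)}(r(x))$ be the unique solution of $g_{ij}h_j=h_i$. It depends continuously on the point and lies in $G'$ by \eqref{eq:isometry}. For $i\le j\le l$, the product $g_{ij}g_{jl}$ is defined, by \eqref{eq:eps} and (b) at the point $t(h_l)$. Moreover,
\[ |g_{ij}g_{jl}|\le|g_{ij}|+|g_{jl}|<\tfrac52\eps(x)<r(x). \]
So $(g_{ij}g_{jl})h_l$ is defined. It equals $h_i$ by 3-associativity, and uniqueness gives $g_{ij}g_{jl}=g_{il}$. This proves the claim.

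\emph{Step 3: the contraction.} We check that $C$ is preserved when $c_\tau$ is applied to all coordinates. This is clear for $\tau=0$, so let $\tau>0$ and $i<j$. A curve from $h_j$ to $h_i$ of length less than $\eps(t(h_j))$ stays in $B_x(\frac94\eps(x))\subset B_x(r(x))$. By (c),
\[ d(c_\tau h_i,c_\tau h_j)<\sqrt\tau\,\eps(t(h_j)). \]
On the other hand, $d(c_\tau h_j,h_j)\le(1-\tau)\eps(x)$, so by \eqref{eq:eps},
\[ \eps(t(c_\tau h_j))\ge\eps(t(h_j))-\tfrac{1-\tau}4\eps(x)\ge\big(1-\tfrac{1-\tau}3\big)\eps(t(h_j))\ge\sqrt\tau\,\eps(t(h_j)). \]
Hence the maps $c_\tau$ contract $C$ to the point $(x,\dots,x)$.
\end{proof}

Theorem~\ref{thm:C} follows by applying Theorem~\ref{thm:connectivity} to $G'$ for all $n$. For such a shrinking, \eqref{eq:les} continues the monodromy sequence of $A$ to all degrees:
\[ \cdots\to\pi_{k+1}(\Orbit_x,x)\to\pi_k(\G(\g_x))\to\pi_k(\NG',x)\to\pi_k(\Orbit_x,x)\to\cdots \]
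In particular, $\pi_2(\NG',x)$ is the kernel of the monodromy map $\partial$.

\section{Simplicial monodromy groups}\label{sec:conj}

We recall the conjecture from \cite[Section 7.3]{FM}. To a pointed simplicial set one associates functorially a homomorphism $\delta:\Gamma_2\to\Gamma_1$ with cokernel $\pi_1$. Here $\Gamma_1$ is the isotropy group of the free groupoid on the edges, with product written $\bullet$, and $\Gamma_2$ is generated by the 2-simplices with paths to the base point. Let $G$ be transitive, let $U\subset M\times M$ be the image of $\phi=(t,s)$, with nerve $\NU$, and fix $x\in M$. Put
\[ K_i=\Ker(\phi_*:\Gamma_i^G\to\Gamma_i^U)\qquad(i=1,2). \]
The formula $g\mapsto g\bullet x^{-1}$ induces a homomorphism $\AsCo(G_x)\to K_1/\delta(K_2)$. The conjecture is that it is injective when $G$ is \emph{strongly connected}. This means that $G$ is bi-regular and that $M$, $\U$, $\V$, the source and target fibers, and the sets $\{(g,h)\in\U:s(g)=y\}$ are all connected.

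Theorem~\ref{thm:periods} suggests where to look for a counterexample: a period may come from a loop in the source fiber that cannot be moved into $G_x$.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $M=\R^2$, and let $M\times M\times\R/2\pi\Z$ be the product of the pair groupoid and the circle group. Take its shrinking
\[ G=\{(y,x,\theta): y\ne x\ \text{ or }\ |\theta|<\tfrac\pi2\},\qquad \V=\{(y,x,\theta):|\theta|<\tfrac\pi4\}, \]
where $|\theta|$ is the distance to $0$ in the circle. This local Lie groupoid is transitive, bi-regular and globalizable, and $M$ and $\V$ are connected. Each of the other spaces in the definition of strong connectedness is obtained from a connected manifold by removing a closed set on which two of the base points coincide. This set lies in a finite union of submanifolds of codimension two, so $G$ is strongly connected.

Fix $x\in M$ and let $u=(x,x,\frac\pi4)$. The local group $G_x$ is the interval $(-\frac\pi2,\frac\pi2)$ with ordinary addition, since a sum of two of its elements is less than $\pi$ in absolute value. Its inclusion in $\R$ induces a homomorphism $\AsCo(G_x)\to\R$ that sends $[u]^8$ to $2\pi$. Hence $[u]^8\ne1$ in $\AsCo(G_x)$.

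Now choose $y\ne x$ and put $h_j=(y,x,\frac{j\pi}4)$. Then $h_ju=h_{j+1}$ in $G$ and $h_8=h_0$, so $[u]^8=1$ in $\pi_1(\NG,x)$. Consequently, the element $k=(u\bullet x^{-1})^8\in K_1$ equals $\delta(\xi)$ for some $\xi\in\Gamma_2^G$. Here $U$ is the whole pair groupoid, and $\iota(z,z')=(z,z',0)$ defines a simplicial section of $\phi:\NG\to\NU$. Therefore
\[ \xi'=\xi\,(\iota_*\phi_*\xi)^{-1}\in K_2,\qquad \delta(\xi')=k\,(\iota_*\phi_*k)^{-1}=k. \]
So the nontrivial element $[u]^8\in\AsCo(G_x)$ has trivial image in $K_1/\delta(K_2)$.
\end{proof}

In this example $\NU$ is contractible, so it cannot detect the kernel of $\G(\g_x)\to\AsCo_x(G)$. The classifying space does detect it. By Theorem~\ref{thm:periods}, $\Mon_x(G)=2\pi\Z$, although $\Mon_x(A)=0$.

\end{document}
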